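\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\FZ}{\mathfrak{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\sVect}{\mathrm{sVec}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\red}{/\!\!/}
\DeclareMathOperator{\FP}{FPdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Fac}{Fac}
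\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Rank-finiteness reduces to the simple case]{Rank-finiteness of fusion categories reduces to the simple case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the rank of a fusion category bounds the dimension of its Drinfeld center up to the contribution of a bounded number of simple braided factors. This reduces Ostrik's question, whether there are finitely many fusion categories of each rank, to simple braided fusion categories. We do not settle the simple case in general. We settle enough of it to prove rank-finiteness for all fusion categories that can be built, by any number of products, group extensions, equivariantizations and Morita equivalences, from weakly integral categories, quantum group categories, completely anisotropic nondegenerate categories and two quadratic series of odd order. In physics, these results say how much of a 2+1D topological order is controlled by the number of excitations on one of its gapped boundaries.
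\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A classical theorem of Landau \cite{landau} says that only finitely many finite groups have a given number of irreducible representations. Ostrik \cite{ostrik2} asked whether the same holds for fusion categories: are there finitely many with a given \emph{rank}, i.e.\ a given number of simple objects? The answer is yes for weakly integral categories \cite{eno2005}, for modular categories \cite{bnrw} (with explicit bounds in \cite{li}), and for braided and $G$-crossed braided categories \cite{jmnr}. There are also classifications in small rank \cite{ostrik2,ostrik3,dpp}. The general question is open.

The question is one about the center functor. Kong and Zheng \cite{kz} proved that $\CC\mapsto\FZ(\CC)$ is fully faithful, so that a fusion category up to Morita equivalence carries the same information as its center (see also \cite{eno2011}). A Morita class is finite. Therefore, in view of \cite{jmnr}, Ostrik's question asks for the quantitative form of this correspondence: does the rank of $\CC$ bound the rank of $\FZ(\CC)$?

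In this paper, we show that the only possible obstacle lies in simple braided categories. Every center has a well-defined set of simple \emph{factors} (Definition \ref{def:factor}). The \emph{boundary rank} $b(\CB)$ of a braided fusion category $\CB$ is the least rank of a fusion category whose center contains $\CB$. Our main result, Theorem \ref{thm:main}, gives functions $s(r)$ and $c(r)$ such that every fusion category $\CC$ of rank $r$ satisfies
\[
\FP(\CC)^2\le c(r)\prod_{i=1}^n\FP(\CB_i),\qquad n\le 2s(r)-2,\qquad b(\CB_i)\le s(r),
\]
where the $\CB_i$ are factors of $\FZ(\CC)$. No pivotal structure, unitarity or condition on the field of dimensions is assumed. It follows that Ostrik's question has a positive answer if and only if there are finitely many simple braided fusion categories of each boundary rank (Corollary \ref{cor:equiv}).

The notions involved have the following meaning in the theory of topological orders \cite{kk,kz}.
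\begin{center}
\begin{tabular}{|c||c|}
\hline
fusion category $\CC$ & gapped boundary \\
\hline
rank of $\CC$ & number of boundary excitations \\
\hline
center $\FZ(\CC)$ & bulk \\
\hline
Tannakian subcategory of $\FZ(\CC)$ & charges of a finite gauge group \\
\hline
factors of $\FZ(\CC)$ & non-abelian layers left after ungauging \\
\hline
\end{tabular}
\end{center}

We construct the factors in Sections \ref{sec:simple}--\ref{sec:factors} and prove the main result in Sections \ref{sec:sub}--\ref{sec:main}. Given the theorems that we quote, the proof is elementary. It has four steps: (1) the rank of $\CC$ bounds every weakly integral subcategory of $\FZ(\CC)$, in particular a maximal Tannakian one; (2) composing the boundary with the domain wall that removes this subcategory gives a boundary of the core, again of bounded rank; (3) the dimension of the core is accounted for by its invertible objects and its simple subcategories; (4) the new boundary bounds the number of both.

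In Section \ref{sec:small}, we show that a simple category of small boundary rank is severely constrained. In Section \ref{sec:classes}, we use this to prove rank-finiteness for a large class of fusion categories that is closed under the usual constructions (Theorem \ref{thm:class}). This is not a formal consequence of rank-finiteness for the generators of the class. The constructions can lower the rank, as the Morita equivalence between $\Vect_G$ and $\Rep(G)$ shows, and they may be applied arbitrarily many times.

The result falls short of a full answer to Ostrik's question. Remark \ref{rem:left} describes the case that we cannot exclude.

\section{Preliminaries}

All categories are over $\mathbb C$ and are counted up to (braided) tensor equivalence. A \emph{subcategory} always means a full fusion subcategory. We refer to \cite{egno} for the basic notions.

\subsection{Fusion categories}

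Let $\CC$ be a fusion category. We write $\Irr(\CC)$ for its set of simple objects up to isomorphism, $\CC_\pt$ for the subcategory generated by the invertible objects, and $\CC_\ad$ for the subcategory generated by the objects $x\otimes x^*$ with $x$ simple. We say that $\CC$ is \emph{pointed} if $\CC=\CC_\pt$, and \emph{weakly integral} if $\FP(\CC)$ is an integer. The latter holds if and only if $\FP(x)^2$ is an integer for every simple $x$ \cite[Proposition 8.27]{eno2005}.

\begin{thm}\label{thm:known}
Each of the following collections is finite.
\begin{enumerate}
\item The fusion categories, and the braided fusion categories, whose Frobenius--Perron dimension is below a given bound \textup{(Ocneanu rigidity, \cite{eno2005})}.
\item The weakly integral fusion categories of a given rank \textup{(\cite[Proposition 8.38]{eno2005})}.
\item The braided fusion categories of a given rank \textup{(\cite{bnrw,jmnr})}.
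\end{enumerate}
\end{thm}

We denote by $\lambda(r)$, respectively $\beta(r)$, the largest Frobenius--Perron dimension of a weakly integral, respectively braided, fusion category of rank at most $r$.

The \emph{image} of a tensor functor $F:\CD\to\CC$ is the subcategory formed by the direct summands of the objects $F(X)$. If the image is $\CC$, we call $F$ \emph{surjective}. In this case the right adjoint $I$ of $F$ satisfies \cite[Lemma 6.2.4]{egno}
\begin{equation}\label{eq:adjoint}
\FP(\CD)=\FP(I(\one))\,\FP(\CC).
\end{equation}

\begin{rem}\label{rem:integral}
The image of a weakly integral category is weakly integral. Indeed, a simple object $a$ of the image is a summand of $F(X)$ for a simple $X$. Then $a\otimes a^*$ is a summand of $F(X\otimes X^*)$, and a summand of an object of integer Frobenius--Perron dimension has integer Frobenius--Perron dimension (see the main lemma of \cite{gs}).
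\end{rem}

\subsection{Centralizers}

Let $\CK$ be a braided fusion category, and let $\overline\CK$ be the same category with the reversed braiding. Two objects \emph{centralize} each other if their double braiding is the identity. We write $\CD'$ for the centralizer of a subcategory $\CD$, and $\FZ_2(\CK)=\CK'$ for the M\"uger center. The category $\CK$ is \emph{nondegenerate} if $\FZ_2(\CK)=\Vect$. Drinfeld centers of fusion categories are nondegenerate, and $\FP(\FZ(\CC))=\FP(\CC)^2$.

The subcategory $\CD\vee\CE$ generated by two subcategories is the image of $\CD\boxtimes\CE$. Hence $\FP(\CD\vee\CE)\le\FP(\CD)\FP(\CE)$.

\begin{thm}[\cite{mueger,dgno,eno2011}]\label{thm:centralizer}
Let $\CD$ be a subcategory of a braided fusion category $\CK$.
\begin{enumerate}
\item $\CD''=\CD\vee\FZ_2(\CK)$.
\item If $\CK$ is nondegenerate, then $\FP(\CD)\FP(\CD')=\FP(\CK)$, the subcategories $\CK_\ad$ and $\CK_\pt$ are each other's centralizers, and $\FZ(\CK)\simeq\CK\boxtimes\overline\CK$.
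\item If $\CK$ and $\CD$ are nondegenerate, then so is $\CD'$, and $\CK\simeq\CD\boxtimes\CD'$.
\item If $\FZ_2(\CK)\simeq\sVect$ and $f$ is its nontrivial simple object, then $f\otimes X\not\simeq X$ for every simple $X\in\CK$.
\end{enumerate}
\end{thm}

A braided fusion category is \emph{Tannakian} if it is equivalent to $\Rep(G)$ for a finite group $G$. By Deligne's theorem \cite[Section 9.9]{egno}, a symmetric fusion category has a largest Tannakian subcategory, and if this subcategory is trivial then the category is $\Vect$ or $\sVect$.

The next lemma is standard (see \cite[Section 3]{dgno}). We include the short proof.

\begin{lem}\label{lem:scalar}
Let $X,Y\in\CK$ be simple. If $\one$ is the only common simple summand of $X\otimes X^*$ and $Y\otimes Y^*$, then $Y$ centralizes $X\otimes X^*$.
\end{lem}

\begin{proof}
The space $\End(X\otimes Y)\simeq\Hom(X\otimes X^*,Y\otimes Y^*)$ is one-dimensional. So the double braiding $M_{X,Y}$ is a scalar $\mu$. The hexagon axioms give $M_{X\otimes X^*,Y}=\mu\,(\mathrm{Id}_X\otimes M_{X^*,Y})$. By naturality, this morphism fixes $\mathrm{coev}_X\otimes\mathrm{Id}_Y$. By duality, $\mu M_{X^*,Y}$ is the identity. Hence so is $M_{X\otimes X^*,Y}$.
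\end{proof}

\subsection{Simple braided fusion categories}\label{sec:simple}

\begin{defn}\label{def:simple}
A braided fusion category $\CB$ is \emph{simple} if it is not pointed, $\FZ_2(\CB)$ is $\Vect$ or $\sVect$, and every proper subcategory of $\CB$ is contained in $\FZ_2(\CB)$.
\end{defn}

A simple category is not symmetric and has no nontrivial Tannakian subcategory.

\begin{lem}\label{lem:component}
Let $\CB$ be a simple subcategory of a braided fusion category $\CK$. Then $\CB_\ad=\CB$, and every subcategory of $\CK$ either contains $\CB$ or centralizes $\CB$.
\end{lem}

\begin{proof}
Let $X\in\CB$ be simple. By Theorem \ref{thm:centralizer}(4), the only simple summand of $X\otimes X^*$ in $\FZ_2(\CB)$ is $\one$. Taking $X$ non-invertible, we see that $\CB_\ad\not\subset\FZ_2(\CB)$. Thus $\CB_\ad=\CB$.

Suppose that $\CD$ does not contain $\CB$. Then $\CD\cap\CB\subset\FZ_2(\CB)$, so Lemma \ref{lem:scalar} applies to all simple $X\in\CB$ and $Y\in\CD$. Therefore $\CD$ centralizes $\CB_\ad=\CB$.
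\end{proof}

\begin{rem}
Definition \ref{def:simple} combines the simple categories of \cite{dmno} with those s-simple categories of \cite{dno} that do not split off $\sVect$. Lemma \ref{lem:component} is modeled on the fact that a component of a finite group either lies in a given normal subgroup or commutes with it.
\end{rem}

\subsection{The core}

Let $\CZ$ be a nondegenerate braided fusion category and $\CE\simeq\Rep(G)$ a Tannakian subcategory. Let $R\in\CE$ be the algebra of functions on $G$, and let $\CZ_R$ be the fusion category of $R$-modules in $\CZ$. We denote by $\CZ\red\CE$ the subcategory of local modules, i.e.\ the de-equivariantization of $\CE'$. We need the following properties (see \cite[Section 4]{dgno} and \cite[Section 3]{dmno}).
\begin{itemize}
\item $\CZ\red\CE$ is nondegenerate, $\FP(\CZ)=\FP(\CE)^2\FP(\CZ\red\CE)$, and $\FZ(\CZ_R)\simeq\CZ\boxtimes\overline{\CZ\red\CE}$.
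\item The free module functor $\pi:\CE'\to\CZ\red\CE$ is braided and surjective. It is fully faithful on every subcategory that meets $\CE$ trivially. For simple $Y$, the simple summands of $\pi(Y)$ form one $G$-orbit.
\item If $\CF\supset\CE$ is Tannakian, then its image $\pi(\CF)$ is Tannakian and $(\CZ\red\CE)\red\pi(\CF)\simeq\CZ\red\CF$.
\end{itemize}

\begin{thm}[{\cite[Section 5]{dgno}}]\label{thm:core}
Let $\CE$ be a maximal Tannakian subcategory of $\CZ$. Up to braided equivalence, $\CZ\red\CE$ does not depend on $\CE$. It has no nontrivial Tannakian subcategory that is stable under all braided auto-equivalences.
\end{thm}

This category is called the \emph{core} of $\CZ$.

\begin{prop}\label{prop:core}
Let $\CK$ be the core of $\CZ$ and let $\CB_1,\dots,\CB_n$ be its simple subcategories. Then $\CK_\ad=\CM\vee\CB_1\vee\dots\vee\CB_n$, where $\CM$ is $\Vect$ or $\sVect$.
\end{prop}

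\begin{proof}
Put $\CM=\CK_\ad\cap\CK_\pt$. By Theorem \ref{thm:centralizer}(2), $\CM=\FZ_2(\CK_\ad)$. Its largest Tannakian subcategory is stable under all braided auto-equivalences of $\CK$, hence trivial. So $\CM$ is $\Vect$ or $\sVect$.

Let $\CD$ be minimal among the non-pointed subcategories of $\CK_\ad$. We claim that $\CD$ is simple. Its proper subcategories are pointed, so they lie in $\CM\cap\CD\subset\FZ_2(\CD)$. If $\CD$ is not symmetric, then $\FZ_2(\CD)$ is itself proper, hence contained in $\CM$, and the claim follows.

Suppose that $\CD$ is symmetric. Its largest Tannakian subcategory is nontrivial, hence not contained in $\CM$, hence equal to $\CD$. The proper subcategories of $\CD$ are then Tannakian subcategories of $\CM$, so they are trivial. In particular, $\CD_\ad=\CD$. Two distinct subcategories of this kind meet trivially, and so centralize each other by Lemma \ref{lem:scalar}. All of them together therefore generate a symmetric subcategory, which is Tannakian because it is generated by Tannakian subcategories. It is stable under all braided auto-equivalences, which contradicts Theorem \ref{thm:core}. This proves the claim.

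By Lemma \ref{lem:component}, $\CP=\CM\vee\CB_1\vee\dots\vee\CB_n$ lies in $\CK_\ad$. The centralizer of $\CP$ in $\CK_\ad$ contains no $\CB_i$, because $\CB_i$ is not symmetric. By the claim, this centralizer is pointed, so it equals $\CM$. Applying Theorem \ref{thm:centralizer}(1) inside $\CK_\ad$, we obtain $\CP=\CK_\ad$.
\end{proof}

\begin{rem}
Proposition \ref{prop:core} is a convenient form of known structure theory: see the study of weakly anisotropic categories in \cite[Section 5]{dgno} and the decomposition theorems in \cite{dmno,dno}. A similar use of minimal Tannakian subcategories appears in \cite{natale}.
\end{rem}

\subsection{Factors}\label{sec:factors}

\begin{defn}\label{def:factor}
A \emph{factor} of a nondegenerate braided fusion category $\CZ$ is a simple subcategory of its core. We write $\Fac(\CZ)$ for the set of equivalence classes of factors.
\end{defn}

Let $\CB_1,\dots,\CB_n$ be simple subcategories of a nondegenerate category $\CK$. We say that $\CK$ is \emph{reduced with components $\CB_1,\dots,\CB_n$} if
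\[
\CK_\ad\subset\CK_\pt\vee\CB_1\vee\dots\vee\CB_n .
\]
A core is reduced by Proposition \ref{prop:core}.

\begin{lem}\label{lem:reduced}
Let $\CK$ be reduced with components $\CB_1,\dots,\CB_n$.
\begin{enumerate}
\item Every simple subcategory of $\CK$ is one of the $\CB_i$.
\item For every Tannakian $\CF\subset\CK$, the category $\CK\red\CF$ is reduced, with components equivalent to $\CB_1,\dots,\CB_n$.
\item $\Fac(\CK)$ consists of the classes of $\CB_1,\dots,\CB_n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\CB$ be a further simple subcategory. It is contained neither in $\CK_\pt$ nor in any $\CB_i$. By Lemma \ref{lem:component}, it centralizes all of them, and hence centralizes $\CK_\ad$. But $\CB=\CB_\ad\subset\CK_\ad$ and $\CB$ is not symmetric, a contradiction.

(2) We have $\CF\cap\CB_i=\Vect$. So $\CB_i\subset\CF'$ by Lemma \ref{lem:component}, and $\pi$ embeds $\CB_i$ in $\CK\red\CF$. A simple object $X\in\CK\red\CF$ is a summand of $\pi(Y)$ for a simple $Y\in\CF'$. Each simple summand of $Y\otimes Y^*$ has the form $g\otimes V$, with $g$ invertible and $V\in\CB_1\vee\dots\vee\CB_n$. Since $g$ is a summand of $(g\otimes V)\otimes V^*$, it lies in $\CF'$. Hence $X\otimes X^*$ lies in the subcategory generated by invertible objects and the $\pi(\CB_i)$.

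(3) Take $\CF$ maximal in (2), and apply (1) to $\CK\red\CF$.
\end{proof}

\begin{prop}\label{prop:factors}
We have $\Fac(\CZ\red\CE)=\Fac(\CZ)$ for every Tannakian $\CE\subset\CZ$, and $\Fac(\CZ_1\boxtimes\CZ_2)=\Fac(\CZ_1)\cup\Fac(\CZ_2)$.
\end{prop}

\begin{proof}
For the first equality we may assume $\CE\ne\Vect$, so that $\FP(\CZ\red\CE)\le\FP(\CZ)/4$. We use induction on the integer part of $\FP(\CZ)$. Choose a maximal Tannakian $\CF\supset\CE$ and put $\CK=\CZ\red\CF$. Lemma \ref{lem:reduced}(3) gives $\Fac(\CK)=\Fac(\CZ)$. Since $\CK\simeq(\CZ\red\CE)\red\pi(\CF)$, the induction hypothesis gives $\Fac(\CK)=\Fac(\CZ\red\CE)$.

Let $\CK_j$ be the core of $\CZ_j$. The first equality gives $\Fac(\CZ_1\boxtimes\CZ_2)=\Fac(\CK_1\boxtimes\CK_2)$. The category $\CK_1\boxtimes\CK_2$ is reduced, with the components of $\CK_1$ and $\CK_2$ together. Now apply Lemma \ref{lem:reduced}(3).
\end{proof}

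\begin{cor}\label{cor:invariance}
The set $\Fac(\FZ(\CC))$ does not change if $\CC$ is replaced by a Morita equivalent category, by an extension of $\CC$ faithfully graded by a finite group, or by an equivariantization $\CC^G$.
\end{cor}

\begin{proof}
Morita equivalent categories have equivalent centers. If $\widetilde\CC$ is a $G$-graded extension of $\CC$, then $\FZ(\widetilde\CC)\red\CE\simeq\FZ(\CC)$ for a subcategory $\CE\simeq\Rep(G)$ \cite[Proposition 2.9]{eno2011}. Finally, $\CC^G$ is Morita equivalent to the $G$-graded extension $\CC\rtimes G$ \cite{eno2011}.
\end{proof}

\section{The rank and the center}

In this section, $F:\FZ(\CC)\to\CC$ denotes the forgetful functor of a fusion category $\CC$, and $I$ its right adjoint. We have \cite[Proposition 5.4]{eno2005}
\begin{equation}\label{eq:FI}
F(I(a))\simeq\bigoplus_{x\in\Irr(\CC)}x\otimes a\otimes x^* .
\end{equation}

\subsection{Subcategories of the center}\label{sec:sub}

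Given a subcategory $\CD\subset\FZ(\CC)$, let $\CC_\CD\subset\CC$ be its image under $F$, and put
\[
A_\CD=\bigoplus_{Y\in\Irr(\CD)}Y^{\oplus m_Y},\qquad m_Y=\dim\Hom_\CC(F(Y),\one).
\]
This object is the value at $\one$ of the right adjoint of $F:\CD\to\CC_\CD$. It is a summand of $I(\one)$, and it is a connected \'etale algebra in $\CD$ \cite[Lemma 3.5]{dmno}.

\begin{prop}\label{prop:sub}
Let $\CC$ have rank at most $r$, and let $\CD\subset\FZ(\CC)$ be a subcategory.
\begin{enumerate}
\item $\FP(\CD)=\FP(A_\CD)\FP(\CC_\CD)$, and $A_\CD$ has length at most $r$.
\item $\FP(\CD)\le r\,\FP(\CC_\CD)^2$.
\item Every chain $\CD_0\subsetneq\CD_1\subsetneq\dots\subsetneq\CD_n$ in $\FZ(\CC)$ has $n\le2r-2$.
\item If $\CC_\CD=\CC$, then $F$ is fully faithful on $\CD'$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The equality is \eqref{eq:adjoint}. By \eqref{eq:FI}, the length of $A_\CD$ is at most $\dim\End(I(\one))=\dim\Hom(F(I(\one)),\one)\le r$.

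(2) The object $F(A_\CD)$ lies in $\CC_\CD$ and is a summand of $\bigoplus_x x\otimes x^*$. A simple object $a$ occurs in $x\otimes x^*$ with multiplicity $\dim\Hom(a\otimes x,x)\le\FP(a)$. Therefore
\[
\FP(A_\CD)\le\sum_{a\in\Irr(\CC_\CD)}r\,\FP(a)^2=r\,\FP(\CC_\CD).
\]
Combine this with (1).

(3) The rank of $\CC_{\CD_j}$ and the length of $A_{\CD_j}$ are non-decreasing in $j$ and lie between $1$ and $r$. If neither increases at some step, then $\FP(\CD_j)=\FP(\CD_{j+1})$ by (1), which is impossible.

(4) Let $Y_1,Y_2\in\CD'$ and let $f:F(Y_1)\to F(Y_2)$ be a morphism in $\CC$. For $X\in\CD$, the half-braiding of $Y_j$ with $F(X)$ is inverse to the half-braiding of $X$ with $F(Y_j)$. The latter is natural in $F(Y_j)$. So $f$ intertwines the half-braidings of $Y_1$ and $Y_2$ with $F(X)$, and hence with every summand of $F(X)$. These summands exhaust $\CC$, so $f$ is a morphism in $\FZ(\CC)$.
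\end{proof}

\begin{rem}
Parts (1) and (4) are known; see \cite{dmno,dno}.
\end{rem}

Put $w(r)=r\,\lambda(r)^2$.

\begin{cor}\label{cor:integral}
If $\CC$ has rank at most $r$, then every weakly integral subcategory $\CD$ of $\FZ(\CC)$ satisfies $\FP(\CD)\le w(r)$.
\end{cor}

\begin{proof}
By Remark \ref{rem:integral}, $\CC_\CD$ is weakly integral. Its rank is at most $r$. Apply Proposition \ref{prop:sub}(2).
\end{proof}

Let $\CZ_1$ and $\CZ_2$ be nondegenerate. A \emph{closed multi-fusion $\CZ_1$-$\CZ_2$-bimodule} is a multi-fusion category $\CM$ with a braided equivalence $\overline{\CZ_1}\boxtimes\CZ_2\simeq\FZ(\CM)$. These are the morphisms in the target of the center functor. Their relative tensor products are again closed multi-fusion bimodules \cite[Theorem 3.3.6]{kz}.

\begin{prop}\label{prop:wall}
Let $\CC$ have rank at most $r$, and let $\CE\subset\FZ(\CC)$ be Tannakian. Then $\FZ(\CC)\red\CE\simeq\FZ(\CC_1)$ for a fusion category $\CC_1$ of rank at most $r\,\FP(\CE)$.
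\end{prop}

\begin{proof}
Put $\CZ=\FZ(\CC)$ and let $R\in\CE$ be the algebra of functions. Then $\CC$ is a closed $\Vect$-$\CZ$-bimodule and $\CZ_R^{\rev}$ is a closed $\CZ$-$(\CZ\red\CE)$-bimodule. So $\CM=\CC\boxtimes_\CZ\CZ_R^{\rev}$ is a multi-fusion category with center $\CZ\red\CE$. It is indecomposable, since its center has a simple unit. Let $e$ be a simple summand of the unit of $\CM$. By \cite[Theorem 2.5.1]{kz}, the fusion category $\CC_1=e\otimes\CM\otimes e$ has the same center as $\CM$.

As a category, $\CM$ is the category of $F(R)$-modules in $\CC$ \cite[Theorem 2.2.3]{kz}. Every simple module is a summand of a free module $a\otimes F(R)$ with $a\in\Irr(\CC)$. The endomorphism algebra of this free module is $\Hom_\CC(a,a\otimes F(R))$, which has dimension at most $\FP(R)=\FP(\CE)$. Hence $\CM$, and with it $\CC_1$, has at most $r\,\FP(\CE)$ simple objects.
\end{proof}

\subsection{Reduction to simple categories}\label{sec:main}

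\begin{defn}
The \emph{boundary rank} $b(\CB)$ of a braided fusion category $\CB$ is the least rank of a fusion category $\CC$ such that $\CB$ is equivalent to a subcategory of $\FZ(\CC)$.
\end{defn}

Taking $\CC=\CB$ shows that $b(\CB)$ is at most the rank of $\CB$. Replacing $\CC$ by $\CC^\rev$ shows that $b(\overline\CB)=b(\CB)$.

\begin{thm}\label{thm:main}
Let $\CC$ be a fusion category of rank at most $r$, and put $s=r\,w(r)$. Let $\CB_1,\dots,\CB_n$ be the simple subcategories of the core of $\FZ(\CC)$. Then $n\le2s-2$, each $\CB_i$ has boundary rank at most $s$, and
\begin{equation}\label{eq:main}
\FP(\CC)^2\le2\,w(r)^2\,w(s)\prod_{i=1}^n\FP(\CB_i).
\end{equation}
\end{thm}

\begin{proof}
Let $\CE\subset\FZ(\CC)$ be a maximal Tannakian subcategory and put $\CK=\FZ(\CC)\red\CE$. Corollary \ref{cor:integral} gives $\FP(\CE)\le w(r)$. By Proposition \ref{prop:wall}, $\CK\simeq\FZ(\CC_1)$ with $\CC_1$ of rank at most $s$. This shows that $b(\CB_i)\le s$.

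Put $\CD_0=\Vect$ and $\CD_j=\CB_1\vee\dots\vee\CB_j$. By Lemma \ref{lem:component}, $\CB_{j+1}$ centralizes $\CD_j$. As $\CB_{j+1}$ is not symmetric, it is not contained in $\CD_j$. So the $\CD_j$ form a strictly increasing chain in $\FZ(\CC_1)$, and $n\le2s-2$ by Proposition \ref{prop:sub}(3).

Finally, Theorem \ref{thm:centralizer}(2) gives
\[
\FP(\CC)^2=\FP(\CE)^2\,\FP(\CK_\pt)\,\FP(\CK_\ad).
\]
We have $\FP(\CK_\pt)\le w(s)$ by Corollary \ref{cor:integral} applied to $\CC_1$, and $\FP(\CK_\ad)\le2\prod_i\FP(\CB_i)$ by Proposition \ref{prop:core}.
\end{proof}

\begin{defn}
A set $\Sigma$ of equivalence classes of simple braided fusion categories is \emph{thin} if, for every $s$, only finitely many of its members have boundary rank at most $s$.
\end{defn}

Finite sets are thin, and so are finite unions of thin sets.

\begin{cor}\label{cor:thin}
Let $\Sigma$ be thin. For every $r$, there are only finitely many fusion categories $\CC$ of rank $r$ with $\Fac(\FZ(\CC))\subset\Sigma$.
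\end{cor}

\begin{proof}
In \eqref{eq:main}, the number $n$ is bounded and the $\CB_i$ range over a finite set. So $\FP(\CC)$ is bounded, and Theorem \ref{thm:known}(1) applies.
\end{proof}

\begin{cor}\label{cor:equiv}
The following statements are equivalent.
\begin{enumerate}
\item There are finitely many fusion categories of each rank.
\item There are finitely many simple braided fusion categories of each boundary rank.
\end{enumerate}
\end{cor}

\begin{proof}
A center has finitely many subcategories, so (1) implies (2). For the converse, apply Corollary \ref{cor:thin} to the set of all simple categories.
\end{proof}

\begin{rem}
Removing a Tannakian subcategory is also a step in the proof of rank-finiteness for braided categories \cite{jmnr}. There the subcategory lies in the category whose rank is given. Here it lies in the center, whose rank is not known to be bounded, and Proposition \ref{prop:sub}(2) supplies the missing estimate.
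\end{rem}

\subsection{Simple categories of small boundary rank}\label{sec:small}

Recall that a braided fusion category is \emph{completely anisotropic} if $\one$ is its only connected \'etale algebra \cite{dmno}.

\begin{thm}\label{thm:small}
Let $\CB$ be simple with $b(\CB)\le s$. There are a connected \'etale algebra $A\in\CB$ of length at most $s$ and a braided fusion category $\CN$ of rank at most $s$ such that
\begin{equation}\label{eq:small}
\FP(\CB)=\FP(A)^2\,\FP(\CN).
\end{equation}
Moreover, the following hold.
\begin{enumerate}
\item If $\CB$ is completely anisotropic, then $\FP(\CB)\le\beta(s)$.
\item If $\CB$ is weakly integral, then $\FP(\CB)\le w(s)$.
\item The Frobenius--Perron dimensions of the objects of $\CB$ generate a field of degree at most $s$ over $\Q$.
\item Some simple $Y\in\CB$ satisfies $\FP(\CB)\le s^2\beta(s)\FP(Y)^2$.
\item Every non-invertible simple $Y\in\CB$ satisfies $\FP(\CB)\le s^2\FP(Y)^{4s}$.
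\end{enumerate}
\end{thm}

\begin{proof}
Let $\CB\subset\FZ(\CC)$ with $\CC$ of rank at most $s$. Restricting half-braidings gives a braided functor $\CB\to\FZ(\CC_\CB)$. It is fully faithful because $\FZ_2(\CB)$ is $\Vect$ or $\sVect$ \cite[Corollary 3.26]{dmno}. So we may assume that $\CC_\CB=\CC$.

Put $A=A_\CB$ and let $\CN$ be the centralizer of $\CB$ in $\FZ(\CC)$. By Proposition \ref{prop:sub}(1) and (4), $A$ has length at most $s$, $\CN$ has rank at most $s$, and $\FP(\CB)=\FP(A)\FP(\CC)$. Together with $\FP(\CB)\FP(\CN)=\FP(\CC)^2$, this gives \eqref{eq:small}.

(1) In this case $A=\one$.

(2) This is Corollary \ref{cor:integral}.

(3) The dimensions lie in the image of the homomorphism $\FP$ from the rational Grothendieck ring of $\CC$ to $\mathbb R$. This image is a field of degree at most $s$.

(4) Let $Y$ be a simple summand of $A$ of the largest dimension. Then $\FP(A)\le s\FP(Y)$. Apply \eqref{eq:small}.

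(5) Since $Y\notin\FZ_2(\CB)$, it generates $\CB$, and so $F(Y)$ generates $\CC$. The sets of simple summands of $(\one\oplus F(Y))^{\otimes j}$ increase strictly with $j$ until they exhaust $\Irr(\CC)$. Thus every simple $a\in\CC$ is a summand of $F(Y)^{\otimes j}$ for some $j<s$. Hence $\FP(\CC)\le s\FP(Y)^{2s}$. Now use $\FP(\CB)\le\FP(\CC)^2$.
\end{proof}

\subsection{A rank-finite class of fusion categories}\label{sec:classes}

Let $\CC(\fg,k)$ be the modular category attached to a simple Lie algebra $\fg$ and a level $k\ge1$, and put $K_{\fg,k}=\Q(\FP(\CC(\fg,k)))$. Gannon and Schopieray \cite{gs} determined the dimension fields of these categories. We use two consequences of their result.
\begin{itemize}
\item For all but finitely many $(\fg,k)$, every simple object $X$ of irrational dimension satisfies $K_{\fg,k}\subset\Q(\FP(X))$.
\item For every $s$, only finitely many $(\fg,k)$ satisfy $1<[K_{\fg,k}:\Q]\le s$.
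\end{itemize}

\begin{prop}\label{prop:quantum}
The factors of the categories $\CC(\fg,k)$ and of their Galois conjugates form a thin set.
\end{prop}

\begin{proof}
Let $\CB$ be a factor of a Galois conjugate $\CZ$ of $\CC(\fg,k)$, with $b(\CB)\le s$. Note that $\CZ$ and $\CC(\fg,k)$ have the same Frobenius--Perron dimensions. By Theorem \ref{thm:small}(2), we may assume that $\CB$ is not weakly integral. Then $\CZ$ is not weakly integral either, by Remark \ref{rem:integral}.

Choose a simple $Y\in\CB$ of irrational dimension. It is a summand of $\pi(X)$ for a simple $X\in\CZ$. The simple summands of $\pi(X)$ form one orbit, so $\FP(X)$ is an integer multiple of $\FP(Y)$. By Theorem \ref{thm:small}(3), $\FP(X)$ is irrational of degree at most $s$. The two facts above leave finitely many pairs $(\fg,k)$, and each pair contributes finitely many factors.
\end{proof}

Theorem \ref{thm:small}(3) says nothing about families whose dimensions are quadratic irrationals. We treat two such families directly. Let $G$ be an abelian group of odd order $n>1$.
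\begin{itemize}
\item A \emph{Haagerup--Izumi category} has the simple objects $g$ and $g\rho$, $g\in G$, with $\rho g=g^{-1}\rho$ and $\rho^2=\one+\sum_g g\rho$. Such categories exist for every cyclic $G$ of odd order \cite{huang,gsy}.
\item A \emph{near-group category of type $G+n$} has the simple objects $g\in G$ and $\rho$, with $g\rho=\rho g=\rho$ and $\rho^2=\sum_g g+n\rho$.
\end{itemize}
For an object $V$ of either category, let $u(V)$ be the number of its invertible summands, counted with multiplicity.

For a unitary near-group category $\CC$ of type $G+n$, Izumi computed the center \cite[Section 6]{izumi} (see also \cite[Section 4]{eg}). We use two facts from this computation. First, $u(F(Y))\le2$ for every simple $Y\in\FZ(\CC)$. Second, the invertible objects of $\FZ(\CC)$ form the group $G$, and their double braiding is the square of a nondegenerate symmetric bicharacter.

\begin{prop}\label{prop:quadratic}
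The factors of the centers of all Haagerup--Izumi categories and all unitary near-group categories of type $G+n$, with $n=|G|>1$ odd, form a thin set.
\end{prop}

\begin{proof}
Let $\CC$ be one of these categories. Put $d=\FP(\rho)$ and $D=\FP(\CC)$. In the Haagerup--Izumi case, $d^2=1+nd$ and $D=n+nd^2$. In the near-group case, $d^2=n+nd$ and $D=n+d^2$. In both cases $d$ and $D^2$ are quadratic irrationals, and the trace from $\Q(d)$ to $\Q$ satisfies $\Tr(1/D)=1/n$ and $\Tr(d/D)=0$. Hence
\begin{equation}\label{eq:trace}
u(V)=n\,\Tr\bigl(\FP(V)/D\bigr)\qquad\text{for all }V\in\CC .
\end{equation}
Put $\CP=\FZ(\CC)_\pt$ and $p=\FP(\CP)$. We proceed in three claims.

\smallskip
\emph{Claim 1.} The category $\CP$ is nondegenerate, with $p=1$ in the Haagerup--Izumi case and $p=n$ in the near-group case. Every simple $Y\in\FZ(\CC)$ satisfies $u(F(Y))\le2\sqrt{n/p}$.

In the near-group case this follows from Izumi's computation, because $n$ is odd. Consider the Haagerup--Izumi case. An invertible object of the center lies over some $g$ with $g\rho=\rho g$, and this forces $g=1$. Half-braidings on $\one$ are the characters of the universal grading group, which is trivial since $\CC_\ad=\CC$. So $p=1$. Write $[V:g]$ for the multiplicity of $g$ in $V$. By \eqref{eq:FI} and the fusion rules,
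\[
\sum_{Y\in\Irr(\FZ(\CC))}[F(Y):g]\,[F(Y):h]=[F(I(g)):h]=n(\delta_{g,h}+\delta_{g^{-1},h}).
\]
So the invertible summands of $F(Y)$ belong to a single set $\{g,g^{-1}\}$. Their multiplicities are at most $\sqrt n$ if $g\ne1$, and at most $\sqrt{2n}$ if $g=1$. This proves the claim.

\smallskip
\emph{Claim 2.} The category $\CB=\CP'$ is simple, and it is the only factor of $\FZ(\CC)$.

By Claim 1, $\FZ(\CC)\simeq\CP\boxtimes\CB$, where $\CB$ is nondegenerate and nontrivial and $\CB_\pt=\Vect$. Suppose that $\Vect\subsetneq\CD\subsetneq\CB$. Then $\CD$ is not pointed. Its centralizer $\CD'$ in $\FZ(\CC)$ strictly contains $\CP$, so it is not pointed either. Since $\FP(\CD)\FP(\CD')=D^2$ is irrational, one of the two has an image in $\CC$ that is not pointed. The only non-pointed subcategory of $\CC$ is $\CC$ itself. By Proposition \ref{prop:sub}(4), the other one embeds in $\CC$, and so it is equivalent to $\CC$.

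Thus $\FZ(\CC)$ contains a copy of $\CC$. In the Haagerup--Izumi case this contradicts $p=1$. In the near-group case a nontrivial invertible object fixes the simple object $\rho$, which cannot happen in $\CP\boxtimes\CB$. So $\CB$ is simple. The category $\FZ(\CC)$ is reduced with the single component $\CB$, and Lemma \ref{lem:reduced}(3) applies.

\smallskip
\emph{Claim 3.} If $b(\CB)\le s$, then $n$ is bounded in terms of $s$.

Let $A$ and $\CN$ be as in Theorem \ref{thm:small}, and put $\kappa=\FP(\CN)$. By Theorem \ref{thm:known}(3), $\kappa$ lies in a finite set that depends only on $s$. Equation \eqref{eq:small} gives $\FP(A)/D=(p\kappa)^{-1/2}$. This number lies in $\Q(d)$. Its conjugate is $\pm(p\kappa')^{-1/2}$, where $\kappa'>0$ is a Galois conjugate of $\kappa$. By \eqref{eq:trace},
\[
u(F(A))=\frac n{\sqrt p}\,\bigl(\kappa^{-1/2}\pm\kappa'^{-1/2}\bigr).
\]
The left side is positive because $A$ contains $\one$. So the bracket is positive. It takes finitely many values, and is therefore at least some $c>0$ that depends only on $s$. On the other hand, $A$ has length at most $s$, so $u(F(A))\le2s\sqrt{n/p}$ by Claim 1. Hence $n\le4s^2/c^2$.

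\smallskip
For each $n$ there are finitely many $\CC$ by Theorem \ref{thm:known}(1), and the proposition follows.
\end{proof}

\begin{thm}\label{thm:class}
Fix any finite list of fusion categories. Let $\mathfrak K$ be the smallest class of fusion categories that contains
\begin{enumerate}
\item the categories of the list,
\item all weakly integral fusion categories,
\item all completely anisotropic nondegenerate braided fusion categories,
\item all $\CC(\fg,k)$ and their Galois conjugates,
\item all categories of Proposition \ref{prop:quadratic},
\end{enumerate}
and is closed under Deligne products, $\CC\mapsto\CC^\rev$, Drinfeld centers, Morita equivalence, graded extensions, passage to the trivial component of a grading, equivariantization and de-equivariantization. Then $\mathfrak K$ contains only finitely many fusion categories of each rank.
\end{thm}

\begin{proof}
Let $\Sigma$ consist of the factors of the centers of the categories in (1)--(5), together with their reverses. We check that each of the five items contributes a thin set.

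Item (1) contributes a finite set. The factors from (2) are weakly integral by Remark \ref{rem:integral}, so Theorem \ref{thm:small}(2) and Theorem \ref{thm:known}(1) apply. For a nondegenerate $\CK$, the factors of $\FZ(\CK)\simeq\CK\boxtimes\overline\CK$ are those of $\CK$ and their reverses, by Proposition \ref{prop:factors}. A category in (3) has no nontrivial Tannakian subcategory, so it is its own core. Its factors are then completely anisotropic, and Theorem \ref{thm:small}(1) applies. Items (4) and (5) are covered by Propositions \ref{prop:quantum} and \ref{prop:quadratic}. So $\Sigma$ is thin.

The condition $\Fac(\FZ(\CC))\subset\Sigma$ is preserved by all the listed operations. For the first three, this follows from Proposition \ref{prop:factors} and the equivalences $\FZ(\CC\boxtimes\CD)\simeq\FZ(\CC)\boxtimes\FZ(\CD)$, $\FZ(\CC^\rev)\simeq\overline{\FZ(\CC)}$ and $\FZ(\FZ(\CC))\simeq\FZ(\CC)\boxtimes\overline{\FZ(\CC)}$. For the others, it follows from Corollary \ref{cor:invariance}. So the condition holds on $\mathfrak K$, and Corollary \ref{cor:thin} completes the proof.
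\end{proof}

\begin{rem}
A gapped domain wall between two bulks $\CZ_1$ and $\CZ_2$ is a fusion category with center $\overline{\CZ_1}\boxtimes\CZ_2$ \cite{kk,kz}. Let $\Sigma$ be thin. By Proposition \ref{prop:factors} and Corollary \ref{cor:thin}, only finitely many pairs of bulks with factors in $\Sigma$ can be joined by a gapped wall with a given number of excitations.
\end{rem}

\begin{rem}\label{rem:left}
Suppose that Ostrik's question has a negative answer. By Corollary \ref{cor:equiv} and Theorem \ref{thm:small}, there is then an infinite sequence of simple braided fusion categories with all of the following properties. Their dimensions are irrational of bounded degree. Each has a nontrivial connected \'etale algebra of bounded length. Every non-invertible simple object has dimension at least a fixed positive power of the dimension of the category. One simple object $Y$ has $\FP(Y)^2$ at least a fixed fraction of that dimension. We know of no such sequence, and we have not proved that none exists.
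\end{rem}

\end{document}
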